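# Exact extended thermodynamics exists for 13 and 20 moments, and at no higher order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which moment systems of the Boltzmann equation with heat flux have a smooth closure near equilibrium that keeps the balance-law form, is homogeneous in the density, and has an exact, Galilean invariant, strictly convex entropy. There are exactly two: the 13-moment and the 20-moment systems. Their closures are given by explicit complex integrals. They can be realized by positive distribution functions and satisfy the H-theorem for the Boltzmann collision operator. The 13-moment closures form exactly a one-parameter family. For 14, 21, 26, 35 and all higher moment systems no such closure exists, although a formal one exists to every order.

## 1. Introduction

Yang, Yong and Zhu [21] proved that a 13-field system of balance laws with a convex entropy converges to the Navier–Stokes–Fourier equations. Their extra fields are not velocity moments. They note that moment closures still struggle to keep global hyperbolicity and the H-theorem, and raise the problem of constructing "a mathematically valid moment-closure system". This is also the basic existence problem of rational extended thermodynamics [16, 17]. We solve it in the following form.

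### 1.1. The problem

Let $c\in\mathbb R^3$ be the velocity, $\partial_k=\partial/\partial c_k$, and $\Pi_n$ the real polynomials of degree at most $n$. Put

$$\mathcal E=\operatorname{span}\{1,c_1,c_2,c_3,|c|^2\},\qquad V_{13}=\Pi_2+\operatorname{span}\{c_k|c|^2\},\qquad V_{20}=\Pi_3 .$$

A *moment space* is a finite-dimensional space $V\supset V_{13}$ of polynomials that is invariant under translations, rotations and dilations. It is spanned by homogeneous polynomials and is closed under $\partial_k$. Examples are the usual 13-, 14-, 20-, 21-, 26- and 35-moment spaces, and every $\Pi_n$ with $n\ge3$. The cubic forms split into two inequivalent irreducible representations of $SO(3)$, so $V_{13}$ and $V_{20}$ are the only moment spaces of degree three.

A state is an element $m\in V^*$. Its density, velocity and temperature are given by $\rho=m(1)$, $\rho u=m(c)$ and $3\rho\theta=m(|c-u|^2)$. A function $f$ has moments $\langle f\rangle:p\mapsto\int pf\,dc$. Galilean boosts act by $(T_am)(p)=m(p(\cdot+a))$. Set

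$$M=(2\pi)^{-3/2}e^{-|c|^2/2},\qquad m_0=\langle M\rangle,\qquad \chi_0=\log M,\qquad V^+=V+\textstyle\sum_kc_kV .$$

A *closure* is a $C^\infty$ map $m\mapsto L_m\in(V^+)^*$, defined on an open set $U\ni m_0$, with $L_m|_V=m$. It gives the moment system

$$\partial_tm+\sum_k\partial_{x_k}F_k(m)=\mathcal C(m),\qquad F_k(m)(p)=L_m(c_kp),\tag{1}$$

where $\mathcal C$ is the collision term. An *entropy* is a smooth function $\eta$ for which there are fluxes $\eta_k$ with $d\eta_k=d\eta\circ dF_k$. We regard $d\eta(m)$ as an element of $V$, and the Hessian $\eta''$ as a map $V^*\to V$.

**Definition.** A closure is *exact* if it has the following properties.

* **(A1)** $L_{sm}=sL_m$ for $s$ near $1$.
* **(A2)** $L_{\langle f\rangle}(p)=\int pf\,dc$ for all $p\in V^+$ and all Maxwellians $f$ with $\langle f\rangle\in U$.
* **(A3)** There is an entropy $\eta$ with $\eta''>0$ and $\eta(T_am)=\eta(m)$ for small $a$.
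* **(A4)** $d\eta(\langle f\rangle)\in\mathcal E$ for the same Maxwellians.

Condition (A1) says that the closure contains no reference density. Condition (A3) is the entropy principle, and it makes (1) symmetric hyperbolic. Condition (A4) says that Maxwellians locally minimize $\eta$ at given mass, momentum and energy.

An H-theorem forces (A4). Indeed, suppose that $\mathcal C(d\eta)\le0$, and that at Maxwellians $\mathcal C=0$ and the range of $d\mathcal C$ is the annihilator of $\mathcal E$. Differentiating $\mathcal C(d\eta)$ at its maximum gives (A4).

### 1.2. Previously known results

To my knowledge, the only closures previously known to satisfy (A1)–(A4) are the Euler closure and the ten-moment Gaussian closure [15]. Neither has a heat flux.

* **Grad's closure** [11]. The 13-moment system is not hyperbolic in any neighbourhood of equilibrium (Cai, Fan and Li [6]). The hyperbolic modifications in [6, 7] give up the form (1).
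* **Maximum entropy** (Kogan [14], Dreyer [10], Levermore [15]). This uses the potential $\int e^\chi dc$ with $\chi\in V$. The integral diverges for cubic $\chi$, and the survey [2] concludes that the 13-moment model "has no significance" for the nonlinear principle. At higher even degree, the Maxwellians lie on the boundary of the domain of this closure (Junk [12], Junk and Unterreiter [13]).
* **Extended thermodynamics** [16, 17]. This expands about equilibrium. Truncated expansions satisfy the entropy principle only approximately [5], and expansions to all orders [8] are formal. The closed-form solutions in [9] concern a model whose fluxes lack the symmetries of moments.
* **Other entropic models.** The $\varphi$-divergence closures [1] depend on a chosen background distribution. The 13-field models [18, 20, 21] are not of the form (1).
* **Nonexistence.** Bandopadhyay [3] reports, by linear programming, that particular one-dimensional closures of orders five and seven have no smooth entropy. I know of no earlier obstruction that applies to all closures.

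### 1.3. New results

**Theorem 1.** *A moment space $V$ has an exact closure if and only if $V=V_{13}$ or $V=V_{20}$.*

The negative part holds on arbitrarily small neighbourhoods of $m_0$. It assumes no ansatz for the distribution function or for the entropy.

For the positive part, let $\omega=e^{i\pi/6}$. If $\chi\in\Pi_3$ has negative definite quadratic part, $P$ is a polynomial and $\gamma\in\mathbb R$, set

$$Z_\chi(P)=\omega^3\int_{\mathbb R^3}P(\omega v)\,e^{\chi(\omega v)}\,dv,\qquad \Lambda^\gamma_\chi=\operatorname{Re}Z_\chi+\gamma\operatorname{Im}Z_\chi .\tag{2}$$

Given functionals $\Lambda_\chi$ parametrized by $\chi\in V$, consider the formulas

$$m=\Lambda_\chi|_V,\qquad L_m=\Lambda_\chi|_{V^+},\qquad \eta=\Lambda_\chi(\chi-1),\qquad \eta_k=\Lambda_\chi\big(c_k(\chi-1)\big).\tag{3}$$

**Theorem 2.** *Let $V=V_{13}$ or $V_{20}$.*

*(a) For each $\gamma$, formulas (2) and (3) define an exact closure near $m_0$. It extends to an open set that contains the moments of all anisotropic Gaussians, and it is exact on these Gaussians. The extension and its domain are invariant under boosts, rotations and changes of the units of density and velocity.*

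*(b) Every exact closure on $V_{13}$ coincides near $m_0$ with exactly one of these closures.*

*(c) For any exact closure on $V$, the entropy in (A3)–(A4) is unique near $m_0$, up to a positive factor and an affine function of $\rho$. After normalization, the Taylor series of its Legendre transform at $\chi_0$ is the formal expansion of $\int e^\chi dc$. This series diverges.*

Thus (2) sums the series of extended thermodynamics, and $\gamma$ is invisible at every finite order.

Next let $Q$ be the Boltzmann collision operator with kernel $B=|c-c_*|^\alpha b(\cos\vartheta)$. Here $0\le\alpha\le1$, and $b$ is positive and integrable on the sphere. This includes hard spheres. Define the normalized state by $\hat m(p)=\rho^{-1}m\big(p((c-u)/\sqrt\theta)\big)$.

**Theorem 3.** *For each closure in Theorem 2(a) there is $\delta>0$ such that, on $\{\rho>0,\ \theta>0,\ |\hat m-m_0|<\delta\}$, the functional $L_m$ is given by a positive density $f_m$ with the following properties. It is the Maxwellian at equilibrium. The equations*

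$$\int p\,\big(\partial_tf_m+c\cdot\nabla_xf_m-Q(f_m,f_m)\big)\,dc=0\qquad(p\in V)$$

*form a symmetric hyperbolic system of the form (1). Its classical solutions satisfy*

$$\partial_t\eta+\sum_k\partial_{x_k}\eta_k\le-\delta\,\rho^2\theta^{\alpha/2}\,|\hat m-m_0|^2 .$$

*Initial data close to $m_0$ in $H^3(\mathbb R^3)$ give a unique global classical solution.*

Finally, the entropy cannot be made global, and (A1) cannot be omitted from Theorem 1.

**Theorem 4.** *Let $V$ be any moment space.*

*(a) No closure satisfies (A3) and (A4) on a convex open set containing all $T_am_0$. In particular, none does so on the set of all realizable states.*

*(b) There is a Galilean invariant closure near $m_0$ that satisfies (A2)–(A4).*

I do not compute $\delta$, and I classify the 20-moment closures only up to their Taylor series.

The main step is a rigidity statement: every exact closure satisfies the differential equations of an exponential period integral. Such integrals and contour rotation are classical; see Pham [19]. The use of entropy potentials is standard [17]. The escape of mass to large velocities in Sections 4 and 7 is the mechanism found by Junk [12].

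## 2. Construction

Write $D_p$ for the derivative with respect to $\chi$ in the direction $p\in V$.

**Definition.** A *period family* on an open set $\Omega\subset V$ is a family of linear functionals $\Lambda_\chi$ on all polynomials, smooth in $\chi\in\Omega$, such that for every polynomial $P$

$$D_p\Lambda_\chi(P)=\Lambda_\chi(pP)\qquad(p\in V),\tag{P1}$$

$$\Lambda_\chi(\partial_kP+P\,\partial_k\chi)=0\qquad(k=1,2,3).\tag{P2}$$

The period families on $\Omega$ form a vector space.

**Lemma 5.** *Let $\Lambda$ be a real period family. Suppose that $\Lambda_\chi(p^2)>0$ for $0\ne p\in V$, and that $\chi\mapsto\Lambda_\chi|_V$ is injective. Then (3) satisfies (A1) and (A3), and $d\eta=\chi$.*

*Proof.* By (P1), $(D_qm)(p)=\Lambda(pq)$. Hence $\chi\mapsto m$ is a diffeomorphism onto an open set. Also

$$D_q\eta=\Lambda(q\chi)=(D_qm)(\chi),\qquad D_q\eta_k=\Lambda(c_kq\chi)=(D_qF_k)(\chi).$$

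So $d\eta=\chi$, $d\eta_k=d\eta\circ dF_k$ and $\eta''>0$. Taking $p=1$ in (P1) gives $\Lambda_{\chi+s}=e^s\Lambda_\chi$, which is (A1). The derivative of $\eta$ along the $k$th boost is $m(\partial_k\chi)$, and this vanishes by (P2). ∎

**Proof of Theorem 2(a).** Let $\chi^{(j)}$ be the homogeneous parts of $\chi$. Since $\omega^3=i$,

$$\operatorname{Re}\chi(\omega v)=\chi^{(0)}+\tfrac{\sqrt3}{2}\chi^{(1)}(v)+\tfrac12\chi^{(2)}(v).$$

So the integrand in (2) has Gaussian decay, locally uniformly in $\chi$. Differentiation under the integral gives smoothness and (P1). Integration by parts gives (P2).

Suppose that $\chi\in\Pi_2$. The function $z\mapsto z^3\int P(zv)e^{\chi(zv)}dv$ is holomorphic for $|\arg z|<\pi/4$ and constant for $z>0$. Therefore

$$\Lambda^\gamma_\chi(P)=\int Pe^\chi\,dc\qquad(\chi\in\Pi_2).\tag{4}$$

The form $\Lambda^\gamma_\chi(pq)$ is thus positive definite along the manifold of Gaussian exponents. The map $\chi\mapsto m$ sends this manifold diffeomorphically onto the manifold of Gaussian moments. By the inverse function theorem along a submanifold, it is a diffeomorphism on a neighbourhood. We shrink this neighbourhood so that it is rotation invariant and the form is positive on it, and we call its image $U_1$. Lemma 5 and (4) give (A1)–(A4) on $U_1$.

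It remains to obtain an invariant domain. Let $s,r>0$ and $g(c)=a+rOc$ with $O$ orthogonal. Put $\tilde\chi=\chi\circ g^{-1}+\log(s/r^3)$. For small $a$,

$$\Lambda^\gamma_{\tilde\chi}(P)=s\,\Lambda^\gamma_\chi(P\circ g),\qquad \tilde\eta=s\eta+s\rho\log(s/r^3).\tag{5}$$

For $a=0$ this is a real change of variables. For translations it follows by differentiating in $a$ and using (P1) and (P2).

Let $\Sigma=\{\rho=1,u=0,\theta=1\}$. The map $m\mapsto(\rho,u,\theta,\hat m)$, with $\hat m\in\Sigma$, is a smooth coordinate system on $\{\rho>0,\theta>0\}$. On the set $U$ where $\hat m\in U_1$, define $L$ and $\eta$ from their values on $\Sigma$ by the transformation rule (5).

By (5), this agrees with the original closure in a neighbourhood of $U_1\cap\Sigma$. The transformation rule preserves (A1)–(A4) and exactness on Gaussians, so these hold throughout $U$. ∎

## 3. Rigidity

**Proposition 6.** *Let $V$ be any moment space with an exact closure. The entropy in (A3)–(A4) is unique near $m_0$, up to a positive factor and an affine function of $\rho$. After normalization, the closure is given by (3) for a real period family near $\chi_0$, and $\Lambda_{\chi_0}(P)=\int PM\,dc$.*

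*Proof.* Let $A_k=dF_k:V^*\to V^*$, and let $B_k:V\to V$ be its transpose. We first record four facts.

If $p,p_k\in V$ and $p=\sum c_kp_k$, then $m(p)=\sum F_k(m)(p_k)$, and hence $p=\sum B_kp_k$. In particular

$$B_ke=c_ke\quad(e\in\mathcal E),\qquad p=\frac1n\sum_kB_k\partial_kp\quad(p\in V\text{ homogeneous of degree }n\ge1).\tag{6}$$

So products of the $B_k$, applied to $1$, span $V$.

For any entropy $\zeta$, the symmetry of the Hessians of its fluxes gives

$$\zeta''A_k=B_k\zeta''.\tag{7}$$

Let $X_j(m)(p)=m(\partial_jp)$ be the generators of the boosts. If $\zeta$ is boost invariant, then $m(\partial_j\,d\zeta(m))=0$. Differentiating in $m$ gives

$$\zeta''X_j=-\partial_j\,d\zeta .\tag{8}$$

Finally, differentiate (A2) along the Maxwellians $fe^{t\psi}$. This gives

$$A_k\langle\psi f\rangle=\langle c_k\psi f\rangle\qquad\text{at }m=\langle f\rangle,\text{ for }\psi\in\mathcal E.\tag{9}$$

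**Step 1: on Maxwellians, $\eta$ is Boltzmann's entropy.** For a Maxwellian $f$ near $M$, define an automorphism of $V$ by $K\psi=\eta''(\langle f\rangle)\langle\psi f\rangle$. Differentiating (A4) shows that $K\mathcal E=\mathcal E$. By (9), (7) and (6),

$$K(c_k\psi)=c_kK\psi\qquad(\psi\in\mathcal E).$$

Take $\psi=K^{-1}1\in\mathcal E$. Then $c_k\psi=K^{-1}c_k\in\mathcal E$ for every $k$, which forces $\psi$ to be constant. Hence $K1=\kappa$ for some number $\kappa$. It follows that $Kc_k=\kappa c_k$ and $Kc_k^2=\kappa c_k^2$. So $K=\kappa I$ on $\mathcal E$, and $\kappa>0$ because $\eta''>0$.

The map $\log f\mapsto d\eta(\langle f\rangle)$, from an open subset of $\mathcal E$ to $\mathcal E$, therefore has derivative $\kappa I$. Since $\dim\mathcal E>1$, the symmetry of its second derivative makes $\kappa$ constant. Thus $d\eta(\langle f\rangle)=\kappa\log f+e_0$ for a fixed $e_0\in\mathcal E$.

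Boost invariance gives $\int f\,\partial_ke_0\,dc=0$ for all these $f$, so $e_0$ is constant. After rescaling $\eta$ and adding an affine function of $\rho$, we have on Maxwellians

$$\eta(\langle f\rangle)=\int f(\log f-1)\,dc,\qquad d\eta(\langle f\rangle)=\log f,\qquad \eta''\langle f\rangle=1 .\tag{10}$$

**Step 2: unique continuation.** *Let $\zeta$ be a boost invariant entropy, not necessarily convex. If $d\zeta(sm_0)=0$ for $s$ near $1$, then $d\zeta=0$ near $m_0$.*

Consider the vector fields $W=A_{k_1}\cdots A_{k_r}X_j$ with $r\ge0$. By (7) and (8),

$$\zeta''W=-B_{k_1}\cdots B_{k_r}\partial_j\,d\zeta .$$

So $d\zeta$ solves a homogeneous linear ODE along the integral curves of $W$.

At $m_0$ we have $X_j=\langle c_jM\rangle=A_jm_0$ by (9), and $\eta''m_0=1$ by (10). Hence $\eta''W=B_{k_1}\cdots B_{k_r}B_j1$ at $m_0$. By (6), these polynomials together with $1$ span $V$.

We can therefore choose fields $W$ that, together with $m_0$, form a basis of $V^*$ at $m_0$. By the inverse function theorem, their successive flows starting from the points $sm_0$ cover a neighbourhood of $m_0$. This proves the claim.

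Applied to the difference of two normalized entropies, the claim gives the uniqueness statement.

**Step 3: the entropy inherits the scaling.** By (A1), $A_k(sm)=A_k(m)$. So $m\mapsto\eta(sm)$ is a boost invariant entropy. Differentiating in $s$, we see that

$$\zeta=m(d\eta)-\eta-\rho$$

is also a boost invariant entropy. Its derivative is $d\zeta=\eta''m-1$. By (10), both $\zeta$ and $d\zeta$ vanish on Maxwellians. By Step 2 they vanish near $m_0$.

**Step 4: the period equations.** Use $\chi=d\eta$ as the coordinate, and let $h(\chi)=m(\chi)-\eta$. Then $dh=m$ and $h''=(\eta'')^{-1}$. Step 3 says that $h=m(1)=D_1h$ and $h''1=m$. By (A1), (7) and (6),

$$F_k=A_km=A_kh''1=h''B_k1=h''c_k .$$

In other words, $L_m(c_kp)=D_{c_k}D_ph$ for $p\in V$. If $p\in V$ is homogeneous of degree $n\ge1$, Euler's identity gives

$$D_ph=\frac1n\sum_kL_m(c_k\partial_kp)=\frac1n\sum_kD_{c_k}D_{\partial_kp}h .$$

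By induction, $D_ph=p(D_{c_1},D_{c_2},D_{c_3})h$ for all $p\in V$.

Define $\Lambda_\chi(P)=P(D_{c_1},D_{c_2},D_{c_3})h(\chi)$ for every polynomial $P$. Then (P1) and (3) hold, with $\eta_k$ determined up to a constant.

For $P=1$, (P2) reads $m(\partial_k\chi)=0$, which is boost invariance. Applying $D_{c_j}$ to (P2) for $P$ gives

$$\Lambda(c_j\partial_kP+c_jP\,\partial_k\chi+\delta_{jk}P)=0,$$

and this is (P2) for $c_jP$. So (P2) holds for all $P$.

At $\chi_0$, (P2) reads $\Lambda(c_kP)=\Lambda(\partial_kP)$, and $\Lambda(1)=1$. This recursion determines the moments of $M$. ∎

**Proof of Theorem 2(c).** Uniqueness is part of Proposition 6. By (P1),

$$D_{p_1}\cdots D_{p_r}h(\chi_0)=\int p_1\cdots p_r\,M\,dc ,$$

which is the formal expansion of $\int e^\chi dc$. The coefficient of $t^{2n}$ in $h(\chi_0+tc_1|c|^2)$ is at least $(6n-1)!!/(2n)!$, so the radius of convergence is zero. ∎

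## 4. Nonexistence from degree four on

We now complete the proof of Theorem 1. Suppose that $V$ has degree at least four and has an exact closure. Let $\Lambda$ be the period family given by Proposition 6.

**Step 1: reduction to one dimension.** In this section put $x=c_1$ and $y=c_2^2+c_3^2$. The space $V$ contains a nonzero quartic form. Rotate and scale it so that its value at $(1,0,0)$ is $1$, and then average it over rotations about the $c_1$-axis. The result is a polynomial $p_4(x,y)\in V$ with $p_4(x,0)=x^4$.

Put $p_1=x$, $p_2=x^2$ and $p_3=x(x^2+y)$. For $t$ in a small cube $(-\varepsilon,\varepsilon)^4$, let

$$\chi_t=\chi_0+\sum_{j=1}^4t_jp_j,\qquad \varphi_t(x)=-\frac{x^2}2+\sum_{j=1}^4t_jx^j .$$

Then $\chi_t(x,0)$ and $\varphi_t(x)$ differ by a constant.

The operators $\delta_x=\partial_x+\partial_x\chi_t$ and $\delta_y=\partial_y+\partial_y\chi_t$ on $\mathbb R[x,y]$ commute. For $P\in\mathbb R[x,y]$,

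$$\Lambda_{\chi_t}(\delta_xP)=0,\qquad \Lambda_{\chi_t}(\delta_y(yP))=0 .\tag{11}$$

The first identity is (P2) with $k=1$. The second follows from (P2), because

$$\sum_{k=2,3}(\partial_k+\partial_k\chi_t)(c_kP)=2\,\delta_y(yP).$$

Define $\ell_t(P)=-\Lambda_{\chi_t}(\delta_yP)$. By (11), $\ell_t(yP)=0$, so $\ell_t(P)$ depends only on $P(x,0)$. Since the operators commute, (11) also gives $\ell_t(\delta_xP)=0$. By (P1),

$$\partial_{t_j}\ell_t(P)=-\Lambda_{\chi_t}(p_j\delta_yP+P\,\partial_yp_j)=\ell_t(p_jP).$$

We have obtained functionals on $\mathbb R[x]$, smooth on the whole cube, such that

$$\partial_{t_j}\ell_t(P)=\ell_t(x^jP),\qquad \ell_t(P'+\varphi_t'P)=0 .\tag{12}$$

Moreover $\ell_0(1)=-\Lambda_{\chi_0}(\partial_y\chi_0)=\tfrac12$.

The system (12) is invariant under $(x,t_1,t_3)\mapsto(-x,-t_1,-t_3)$. Averaging $\ell$ with its reflection, we may assume that $\ell_t(x)=0$ whenever $t_1=t_3=0$.

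**Step 2: solving (12) for $t_4<0$.** On this half of the cube, the second equation in (12) expresses each $\ell_t(x^{n+3})$ through lower moments, with smooth coefficients. So

$$Y=(\ell_t(1),\ell_t(x),\ell_t(x^2))$$

satisfies linear equations $\partial_{t_j}Y=R_j(t)Y$, with matrices $R_j$ that do not depend on $\ell$. A solution of (12) on the half-cube is therefore determined by $Y$ at one point.

Two solutions are

$$\ell^{R}_t(P)=\int_{\mathbb R}P(x)e^{\varphi_t(x)}dx,\qquad \ell^{I}_t(P)=\int_{\mathbb R}P(ix)e^{\varphi_t(ix)}dx .$$

At $t=(0,0,0,-\varepsilon/2)$ their vectors $Y$ have signs $(+,0,+)$ and $(+,0,-)$. They span the vectors with zero middle entry. Hence there are constants $a,b$ with

$$\ell_t=a\,\ell_t^R+b\,\ell_t^I\qquad\text{on the whole half-cube.}$$

**Step 3: the contradiction.** Take $t=(0,0,0,-s)$ and let $s\downarrow0$. Then

$$\ell_t(1)\to\tfrac12,\qquad \ell^R_t(1)\to\sqrt{2\pi},\qquad \ell^I_t(1)=\int e^{x^2/2-sx^4}dx\to\infty .$$

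So $b=0$ and $a>0$. Now take $t=(0,0,\varepsilon/2,-s)$. By monotone convergence,

$$\ell_t(1)=a\int e^{-x^2/2+\varepsilon x^3/2-sx^4}dx\to\infty .$$

This contradicts the continuity of $\ell_t(1)$ at $(0,0,\varepsilon/2,0)$. Theorem 1 is proved. ∎

## 5. Classification of the 13-moment closures

**Lemma 7.** *The complex period families on a ball $\Omega\subset V_{13}$ about $\chi_0$ form a space of dimension at most two.*

*Proof.* Write $\chi=\chi^{(0)}+\chi^{(1)}+c\cdot Sc+(\mu\cdot c)|c|^2$. Let $\Omega'\subset\Omega$ be the open set where $\mu\ne0$ and the restriction of the form $S$ to $\mu^\perp$ has distinct eigenvalues. Its complement is a union of submanifolds of codimensions two and three. So $\Omega'$ is connected and dense.

**Step 1: a family that vanishes at one point of $\Omega'$ vanishes identically.** If $w$ is a divergence-free polynomial vector field, then (P2) gives

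$$\Lambda(P\,w\cdot\nabla\chi)=-\Lambda(w\cdot\nabla P).\tag{13}$$

Use the three constant coordinate fields and $w=\mu\times c$. The last field annihilates the cubic term, so all four polynomials $w\cdot\nabla\chi$ have degree at most two.

Choose orthonormal coordinates with $\mu$ along the first axis and $S_{23}=0$. On $\Omega'$ we have $S_{22}\ne S_{33}$. The quadratic parts of the four polynomials then span the same space as

$$3c_1^2+c_2^2+c_3^2,\qquad c_1c_2,\qquad c_1c_3,\qquad c_2c_3 .\tag{14}$$

The ideal generated by (14) contains every cubic form. So if $P$ has degree at least three, (13) replaces $\Lambda(P)$ by the value of $\Lambda$ on a polynomial of lower degree. That polynomial can be chosen locally smoothly in $\chi$, and independently of $\Lambda$.

Thus $\Lambda|_{\Pi_2}$ determines $\Lambda$. By (P1) it satisfies a homogeneous linear ODE along curves in $\Omega'$. The claim follows by connectedness and density.

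**Step 2: an ODE along a ray.** Fix $a_1<a_2<a_3$ close to $\frac12$, and put

$$\phi(\xi)=-\sum_ia_i\xi_i^2+\xi_1|\xi|^2 .$$

For small $\sigma>0$ let $\tau=\sigma^{-2}$ and $\chi=\chi_0(0)+\tau\phi(\sigma c)$. This point lies in $\Omega'$. Set $N_\tau(P)=\Lambda_\chi(P(\sigma c))$. As $\tau\to\infty$, $\chi$ converges to a point of $\Omega$, so $N_\tau(P)$ stays bounded.

Equations (P2) and (P1) become

$$N(P\,\partial_k\phi)=-\tau^{-1}N(\partial_kP),\qquad -2\tau\,\partial_\tau N(P)=N(\xi\cdot\nabla P)+\tau N(\xi_1|\xi|^2P).$$

Apply the first identity to $\xi_kP$, sum over $k$, and use $\xi\cdot\nabla\phi=2\phi+\xi_1|\xi|^2$. The second identity then becomes

$$\partial_\tau N(P)=N(\phi P)+\tfrac3{2\tau}N(P).\tag{15}$$

Let $\mathcal W$ be the complex span of $1,\xi_1,\xi_2,\xi_3,\xi_2^2,\xi_3^2$. Let $w_1,\dots,w_4$ be the fields of Step 1 for $\phi$. By (14), every polynomial can be written as

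$$P=r(P)+\sum_jR_j\,w_j\cdot\nabla\phi,\qquad r(P)\in\mathcal W,\quad \deg R_j\le\deg P-2 .$$

Put $Y=N|_{\mathcal W}$. Induction on the degree gives

$$N(P)=N(r(P))+O(|Y|/\tau),\tag{16}$$

with constants that do not depend on the family. In particular, $Y=0$ implies $N=0$.

The polynomial $\phi$ has six distinct complex critical points:

$$0,\qquad(2a_1/3,0,0),\qquad(a_2,\pm i\beta_2,0),\qquad(a_3,0,\pm i\beta_3),$$

where $\beta_j^2=3a_j^2-2a_1a_j>0$. Call the critical values $\phi_1,\dots,\phi_6$. Then $\phi_1=0$ and $\phi_2=-4a_1^3/27$. The other four equal $a_j^2(a_j-a_1)$ with $j=2$ or $3$, and so are positive.

The polynomials $P$ and $r(P)$ agree at the critical points. Hence evaluation $\mathcal W\to\mathbb C^6$ is onto, and so bijective. Let $e_1,\dots,e_6\in\mathcal W$ be the Lagrange basis. Then $r(\phi e_i)=\phi_ie_i$. With $Y_i=N(e_i)$, equations (15) and (16) give

$$Y_i'=\phi_iY_i+O(|Y|/\tau).$$

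**Step 3: boundedness excludes four modes.** Suppose that the space of families has dimension at least three, and fix a large $\tau_0$. Some nonzero family has $Y_1(\tau_0)=Y_2(\tau_0)=0$. By Step 1, $Y(\tau_0)\ne0$. So

$$q=\sum_{i\ge3}|Y_i|^2-|Y_1|^2-|Y_2|^2$$

is positive at $\tau_0$. Let $\nu=\min_{i\ge3}\phi_i>0$. As long as $q\ge0$,

$$q'\ge(2\nu-C/\tau)\sum_{i\ge3}|Y_i|^2\ge\nu q .$$

Hence $q$ grows exponentially, which contradicts the boundedness of $Y$. ∎

**Proof of Theorem 2(b).** At $\chi_0$ we have $\operatorname{Re}Z(1)=1$ and $\operatorname{Im}Z=0$. We check that $\operatorname{Im}Z$ does not vanish identically near $\chi_0$.

Take $\chi=\chi_0+\sigma c_1|c|^2$ with $\sigma>0$. The Gaussian integral over $v_2,v_3$ gives

$$Z_\chi(\tfrac12-\sigma c_1)=\pi(2\pi)^{-3/2}I,\qquad I=\int_{\omega\mathbb R}e^{-z^2/2+\sigma z^3}dz .$$

Rotate the ends of the contour to $-\infty$ and $e^{i\pi/3}\infty$. Then $I-\bar I$ is the integral from $e^{-i\pi/3}\infty$ to $e^{i\pi/3}\infty$. The substitution $z=(6\sigma)^{-1}+(3\sigma)^{-1/3}s$ turns it into Airy's integral:

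$$\operatorname{Im}I=\pi(3\sigma)^{-1/3}\,e^{-1/(108\sigma^2)}\operatorname{Ai}\big(\tfrac14(3\sigma)^{-4/3}\big)>0 .$$

By Lemma 7, $\operatorname{Re}Z$ and $\operatorname{Im}Z$ are therefore a basis of the period families on any small ball about $\chi_0$. By Proposition 6, an exact closure comes from a real family with $\Lambda_{\chi_0}(1)=1$, hence from some $\Lambda^\gamma$.

The closure determines its normalized entropy, and so determines $h$ and $\Lambda$. Hence $\gamma$ is unique. ∎

## 6. Positivity, the H-theorem and global solutions

**Proof of Theorem 3.** *The density.* For $m\in\Sigma$ near $m_0$, put $\psi=d\eta(m)-\chi_0\in V$. Its norm $\|\psi\|$ in $V$ is comparable to $|m-m_0|$. Define

$$f_m=M\Big(1+\tfrac12\sin2\psi+\mathbf 1_{\{|c|<1\}}\,r\Big),$$

where $r\in V^+$ is determined by $\int pf_m\,dc=L_m(p)$ for all $p\in V^+$. This is a linear system with a fixed positive Gram matrix, so $r$ is smooth in $m$.

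By (P1) and (4), $L_m(p)=\int p(1+\psi)M\,dc+O(\|\psi\|^2)$. Since $|\frac12\sin2s-s|\le s^2$, it follows that $r=O(\|\psi\|^2)$. For small $\psi$ we thus have

$$\tfrac14M\le f_m\le2M,\qquad |f_m-M(1+\psi)|\le C\|\psi\|^2(1+|c|)^6M .\tag{17}$$

For general $m$, set $f_m(c)=\rho\theta^{-3/2}f_{\hat m}((c-u)/\sqrt\theta)$. By (5), its moments on $V^+$ are $L_m$. The equations in Theorem 3 are therefore (1), with $\mathcal C(m)(p)=\int p\,Q(f_m,f_m)\,dc$. They are symmetric hyperbolic by (7).

*The H-theorem.* In the usual notation for post-collisional values, put $\Delta p=p'+p_*'-p-p_*$. Then

$$\mathcal C(m)(p)=\tfrac12\int B\,f_m(f_m)_*\,\Delta p ,$$

where the integral is over $c$, $c_*$ and the sphere. This is smooth in $m$ by dominated convergence and scaling. It vanishes for $p\in\mathcal E$.

The form $\mathcal D(p,q)=\frac14\int BMM_*\,\Delta p\,\Delta q$ is nonnegative. Its kernel is $\mathcal E$, by the classical characterization of collision invariants. On $\Sigma$, (17) and the symmetry between pre- and post-collisional velocities give

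$$\mathcal C(m)=-\mathcal D(\psi,\cdot)+O(\|\psi\|^2).\tag{18}$$

For $e\in\mathcal E$ we have $0=(m-m_0)(e)=\int e\psi M\,dc+O(\|\psi\|^2)$. So $\psi$ is orthogonal to $\mathcal E$ in $L^2(M)$ up to second order, and $\mathcal D(\psi,\psi)\ge C^{-1}\|\psi\|^2$. Hence, for $\delta$ small,

$$\mathcal C(m)(d\eta)=\mathcal C(m)(\psi)=-\mathcal D(\psi,\psi)+O(\|\psi\|^3)\le-\delta|m-m_0|^2 .\tag{19}$$

Passing from $\hat m$ to $m$ multiplies the left side by $\rho^2\theta^{\alpha/2}$. This proves the entropy inequality.

*Global solutions.* We use Yong's theorem [22]. Consider a system of balance laws in three dimensions with a strictly convex entropy $\eta$ and an equilibrium $m_0$. The theorem gives a unique global solution for data $H^s$-close to $m_0$, with integer $s\ge3$, under three conditions:

1. The derivative of the non-conserved components of $\mathcal C$ with respect to the non-conserved variables is invertible at $m_0$.
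2. $\mathcal C(m)\big(d\eta(m)-d\eta(m_0)\big)\le-C^{-1}|\mathcal C(m)|^2$ near $m_0$.
3. For no unit vector $n$ does $\ker d\mathcal C(m_0)$ contain an eigenvector of $\sum n_kA_k(m_0)$.

The tangent space of $\Sigma$ is $\{\langle\psi M\rangle:\psi\perp\mathcal E\}$, so condition 1 follows from (18). Condition 2 follows from (19), because $d\eta(m_0)\in\mathcal E$ and $|\mathcal C(m)|\le C|\hat m-m_0|$.

The kernel in condition 3 is $\{\langle\psi M\rangle:\psi\in\mathcal E\}$. If such a vector has eigenvalue $\lambda$, then (9) gives $\langle(n\cdot c-\lambda)\psi M\rangle=0$. Since $(n\cdot c-\lambda)\psi\in V$, this forces $\psi=0$. ∎

## 7. Sharpness

**Proof of Theorem 4(a).** Let $d\ge3$ be the degree of $V$, and let $p^{(d)}$ be the part of $p$ of degree $d$. Choose a unit vector $n$ for which the functional $e(p)=p^{(d)}(n)$ is nonzero on $V$. Then $R^{-d}T_{Rn}m_0\to e$ as $R\to\infty$.

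On a convex domain, $\eta''>0$ makes $\eta$ convex. For small $t>0$, convexity and boost invariance give

$$\eta\big((1-tR^{-d})m_0+tR^{-d}T_{Rn}m_0\big)\le\eta(m_0).$$

Letting $R\to\infty$, we obtain $\eta(m_0+te)\le\eta(m_0)$.

But $e$ vanishes on $\mathcal E$. By (A4), the function $t\mapsto\eta(m_0+te)$ has zero derivative at $0$. Its second derivative there is positive, which is a contradiction. ∎

**Proof of Theorem 4(b).** We localize the potentials $\int\Phi(\chi)\,dc$ of Boillat and Ruggeri [4]. Let

$$(I^\nu g)(\lambda)=\frac1{\Gamma(\nu)}\int_0^\infty s^{\nu-1}g(\lambda-s)\,ds$$

be the fractional integral. It satisfies $I^\nu I^{\nu'}=I^{\nu+\nu'}$ and $I^\nu\exp=\exp$.

Put $\lambda_0=\chi_0(0)$, and let $d$ be the degree of $V$. Choose a smooth function $g$ with $g=0$ on $(-\infty,\lambda_0-2]$ and $g=\exp$ on $[\lambda_0-1,\infty)$. Set $\Phi=I^{1/2}g^{(d+2)}$. This function is smooth and vanishes on $(-\infty,\lambda_0-2]$.

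Let $\chi=\lambda-\beta|c-u|^2$ with $\beta>0$ and $\lambda>\lambda_0-1$. For $0\le j\le d$ and $i\ge0$,

$$\int|c-u|^{2j}\,\Phi^{(i)}(\chi)\,dc=2\pi\beta^{-j-3/2}\,\Gamma(j+\tfrac32)\,\big(I^{j+3/2}\Phi^{(i)}\big)(\lambda).$$

The last factor equals $g^{(d-j+i)}(\lambda)=e^\lambda$. Both $\Phi^{(i)}(\chi)$ and $e^\chi$ are radial about $u$, so they have the same moments up to order $2d$.

For $\chi\in V$ near $\chi_0$, the function $\Phi(\chi)$ vanishes near the sphere $|c|=3$. Define

$$h=\int_{|c|<3}\Phi(\chi)\,dc,\qquad h_k=\int_{|c|<3}c_k\Phi(\chi)\,dc,\qquad L(p)=\int_{|c|<3}p\,\Phi'(\chi)\,dc .$$

Then $m=dh$ and $F_k=dh_k$. The Hessian of $h$ at $\chi_0$ is the positive form $\int pqM\,dc$, so $\chi\mapsto m$ is a local diffeomorphism.

The function $\eta=m(\chi)-h$ is a strictly convex entropy, with fluxes $F_k(\chi)-h_k$ and with $d\eta=\chi$. Small translations and rotations keep the support inside the ball, so the construction is Galilean invariant. The matching of moments gives (A2) and (A4). ∎

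The cutoff level $\lambda_0-2$ is an artificial reference density. From degree four on, Theorem 1 shows that no construction can avoid such a scale.

## References

1. M. R. A. Abdelmalik, E. H. van Brummelen, *Moment closure approximations of the Boltzmann equation based on φ-divergences*, J. Stat. Phys. 164 (2016); arXiv:1503.05183.
2. T. Arima, T. Ruggeri, *The maximum entropy principle in nonequilibrium thermodynamics: a brief history and the contributions of Wolfgang Dreyer*, arXiv:2412.18340.
3. S. Bandopadhyay, *A one-parameter family of realizability-interior closures for odd-order kinetic moment systems*, arXiv:2606.26032.
4. G. Boillat, T. Ruggeri, *Moment equations in the kinetic theory of gases and wave velocities*, Contin. Mech. Thermodyn. 9 (1997).
5. F. Brini, T. Ruggeri, *Entropy principle for the moment systems of degree α associated to the Boltzmann equation*, Contin. Mech. Thermodyn. 14 (2002).
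6. Z. Cai, Y. Fan, R. Li, *On hyperbolicity of 13-moment system*, Kinet. Relat. Models 7 (2014); arXiv:1401.7523.
7. Z. Cai, Y. Fan, R. Li, *Globally hyperbolic regularization of Grad's moment system*, Comm. Pure Appl. Math. 67 (2014).
8. M. C. Carrisi, S. Pennisi, *The macroscopic approach to extended thermodynamics with 14 moments, up to whatever order*, arXiv:math-ph/0703004.
9. M. C. Carrisi, M. A. Mele, S. Pennisi, *On a non approximated approach to extended thermodynamics for dense gases and macromolecular fluids*, arXiv:0712.3658.
10. W. Dreyer, *Maximisation of the entropy in non-equilibrium*, J. Phys. A 20 (1987).
11. H. Grad, *On the kinetic theory of rarefied gases*, Comm. Pure Appl. Math. 2 (1949).
12. M. Junk, *Domain of definition of Levermore's five-moment system*, J. Stat. Phys. 93 (1998).
13. M. Junk, A. Unterreiter, *Maximum entropy moment systems and Galilean invariance*, Contin. Mech. Thermodyn. 14 (2002).
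14. M. N. Kogan, *Rarefied Gas Dynamics*, Plenum, 1969.
15. C. D. Levermore, *Moment closure hierarchies for kinetic theories*, J. Stat. Phys. 83 (1996).
16. I-S. Liu, I. Müller, *Extended thermodynamics of classical and degenerate ideal gases*, Arch. Ration. Mech. Anal. 83 (1983).
17. I. Müller, T. Ruggeri, *Rational Extended Thermodynamics*, 2nd ed., Springer, 1998.
18. H. C. Öttinger, *Thermodynamically admissible 13 moment equations from the Boltzmann equation*, Phys. Rev. Lett. 104 (2010).
19. F. Pham, *La descente des cols par les onglets de Lefschetz, avec vues sur Gauss–Manin*, Astérisque 130 (1985).
20. T. Ruggeri, *Symmetric-hyperbolic system of conservative equations for a viscous heat conducting fluid*, Acta Mech. 47 (1983).
21. Z. Yang, W.-A. Yong, Y. Zhu, *A generalized hydrodynamics and its classical hydrodynamic limit*, arXiv:1809.01611.
22. W.-A. Yong, *Entropy and global existence for hyperbolic balance laws*, Arch. Ration. Mech. Anal. 172 (2004).
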